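# PENCILS OF FLAT CONNECTIONS AND TIME-ORDERED PRODUCTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Losev and Manin identifies pencils of formal flat connections with representations of an algebra built from the homology of the moduli spaces $\overline L_n$. We give a short proof, in which the representation attached to a pencil is written down by a formula. Flatness makes a time-ordered product of covariant derivatives a piecewise polynomial function of the times. This function defines a cohomology class of $\overline L_n$, and the periods of these classes form the representation. The list of all linear relations between boundary strata, on which earlier proofs depend, comes out as a corollary.

## 0. Introduction and plan of the paper

Losev and Manin proved that the formal solutions of the Commutativity Equations $d\mathcal B\wedge d\mathcal B=0$, or equivalently the pencils of flat connections $d+\lambda\, d\mathcal B$, classify the representations of a twisted homology algebra $H_*T$ of the spaces $\overline L_n$ ([LM], Theorem 3.3.1). It is easy to pass from a representation to a pencil. The difficulty lies in the converse. A pencil prescribes an operator for each boundary stratum, and this prescription must respect every linear relation between the homology classes of the strata.

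The earlier proofs known to us determine all these relations. In [LM] this is Theorem 2.9, which rests on the toric presentation of the cohomology ring and on a long case analysis. Batyrev and Blume ([BB], 2.2) shortened the argument: they rewrite all strata in terms of $n!$ standard ones and compare with the known rank of the homology. Dotsenko, Shadrin and Tamaroff ([DST], Proposition 2.4.2) outline a proof by Gröbner bases for twisted algebras. One can also quote the general presentation of Chow groups in [FMSS].

In this paper we write down a cohomology class whose periods are the required operators. All relations, whatever they may be, are then respected automatically. Let $\partial_i+\lambda A_i$ be the covariant derivatives of the pencil in $n$ constant directions. Attach a time $t_i$ to each direction and form the time-ordered product

$$
\Phi(t)=(t_{w_1}\partial_{w_1}+A_{w_1})\cdots(t_{w_n}\partial_{w_n}+A_{w_n})\,1,
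\qquad t_{w_1}\ge\dots\ge t_{w_n}.
$$

Flatness says precisely that the factors commute at equal times. So $\Phi$ is a well defined piecewise polynomial function, and it gives a class on $\overline L_n$. The Leibniz rule computes the restriction of this class to the boundary, and the leading term of $\Phi$ gives its integral. This replaces the rewriting procedures and dimension counts of the earlier proofs.

In §1 we recall the charts of $\overline L_n$. The only theorem that we quote is stated there: the strata span the homology. It serves only to show that a representation is determined by its pencil.

In §2 we pass from piecewise polynomials to cohomology classes. This material is classical (Billera [Bi], Brion [Br]; see also [KP]), and we prove what we use.

The main theorem is stated and proved in §3. The easy direction follows [LM], and the description of a representation by factorizing cohomology classes is the one used in [SZ]. Time ordering is a familiar device of quantum mechanics. We have not found the construction 3.5 in the literature.

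In §4 we treat the combinatorial model of the homology used in [LM], and recover the list of relations.

## §1. Spaces $\overline L_B$

**1.1. Notation.** We fix a field $k$ of characteristic zero. Varieties are complex, and (co)homology has coefficients in $k$. The letter $B$ denotes a set of $n\ge1$ elements. The *initial segments* of an ordering $w=(w_1,\dots,w_n)$ of $B$ are the sets $\{w_1,\dots,w_r\}$, $1\le r\le n$. Partitions are ordered and have non-empty parts.

**1.2. Charts and strata.** We use the toric description of $\overline L_B$ ([LM], 2.5–2.6; [BB], 2.1). It is the smooth projective compactification of the torus $(\mathbf C^*)^B/\mathbf C^*$, with homogeneous coordinates $y_i$, glued from one chart $\mathbf C^{n-1}$ for each ordering $w$. The coordinates in this chart are

$$
z_r=y_{w_r}/y_{w_{r+1}},\qquad 1\le r\le n-1 .
$$

We write $\overline L_n$ when $B=\{1,\dots,n\}$.

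Each non-empty proper subset $S\subset B$ defines a boundary divisor $D_S$, with class $l_S\in H^2(\overline L_B)$. It has the equation $z_r=0$ in the charts where $S=\{w_1,\dots,w_r\}$, and it misses the other charts. The closures of the torus orbits are the strata

$$
\overline L_\tau=\bigcap_{a<p}D_{\tau_1\cup\dots\cup\tau_a},
$$

indexed by the partitions $\tau=(\tau_1,\dots,\tau_p)$ of $B$.

**1.3. Three facts.** The first two are read off from the charts.

(A) Distinct divisors $D_S$ and $D_{S'}$ are transversal. They are disjoint if $S,S'$ are incomparable, that is, if neither contains the other. Let $(U,V)$ be a partition of $B$. The charts meeting $D_U$ correspond to an ordering of $U$ followed by an ordering of $V$. Their coordinates identify $D_U$ with a product, which gives the boundary morphism $b:\overline L_U\times\overline L_V\to\overline L_B$. For $S\ne U$, transversality gives

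$$
b^*l_S=\begin{cases} l_S\otimes 1, & S\subsetneq U,\\ 1\otimes l_{S\setminus U}, & S\supsetneq U,\\ 0 & \text{otherwise.}\end{cases}\tag{1.1}
$$

In the same way, $\overline L_\tau=\overline L_{\tau_1}\times\dots\times\overline L_{\tau_p}$.

(B) Since $y_{w_r}/y_{w_n}=z_r\cdots z_{n-1}$, the $y_i$ define a birational morphism $\overline L_B\to\mathbf P^{n-1}$, and the hyperplane $y_i=0$ pulls back to $\sum_{S\ni i}D_S$. Let $\psi$ be the pullback of the hyperplane class. Then

$$
\psi=\sum_{i\in S\subsetneq B}l_S\quad\text{for every } i\in B,\qquad \int_{\overline L_B}\psi^{n-1}=1 .\tag{1.2}
$$

(C) The homology of a smooth projective toric variety is spanned by the classes of the orbit closures ([Fu], 5.2). Thus the classes $[\overline L_\tau]$ span $H_*(\overline L_B)$.

## §2. Piecewise polynomials and cohomology classes

**2.1. The ring $P_B$.** The *chamber* of an ordering $w$ is the cone $t_{w_1}\ge\dots\ge t_{w_n}$ in $\mathbf Q^B$. Let $P_B$ be the graded ring of functions $\mathbf Q^B\to k$ that are polynomial on each chamber. It contains the functions

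$$
u_B=\min_{i\in B}t_i,\qquad u_S=\max\Big(0,\ \min_{i\in S}t_i-\max_{j\notin S}t_j\Big)\quad(\emptyset\ne S\subsetneq B).
$$

On the chamber of $w$, the $u_S$ indexed by the initial segments are the linear coordinates

$$
t_{w_1}-t_{w_2},\ \dots,\ t_{w_{n-1}}-t_{w_n},\ t_{w_n},
$$

and all other $u_S$ vanish. In particular,

$$
t_i=\sum_{i\in S\subseteq B}u_S .\tag{2.1}
$$

**2.2. Lemma** (cf. [Bi]). *The $k$-algebra $P_B$ is generated by the $u_S$, with the defining relations $u_Su_{S'}=0$ for incomparable $S,S'$.*

**Proof.** The relations hold on every chamber. It remains to show that each $f\in P_B$ is a unique linear combination of monomials whose indices $S$ form a chain.

On each chamber, $f$ is a unique polynomial in the coordinates above. Fix a monomial, and consider the chambers on which all its variables are coordinates. Its coefficient is the same for all of them. Indeed, it can be read from the restriction of $f$ to their common face $\{\sum a_S\chi_S\mid a_S\ge0\}$, on which $u_S=a_S$. Here $\chi_S$ is the characteristic vector of $S$, and $S$ runs over the indices of the monomial. These coefficients give the required expression, and no others do. ∎

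By the Lemma and (A), there is a ring homomorphism

$$
c_B:P_B\to H^*(\overline L_B),\qquad u_S\mapsto l_S\quad (S\ne B),\qquad u_B\mapsto-\psi .
$$

It takes degree $r$ to $H^{2r}$ and commutes with relabeling of $B$. From (1.2) and (2.1) we get

$$
c_B(t_i)=0\quad\text{for all } i\in B.\tag{2.2}
$$

**2.3. Lemma.** *a) Let $g\in P_B$ be equal to $t_{w_1}\cdots t_{w_{n-1}}$ on the chamber of $w$. Then $\int_{\overline L_B} c_B(g)=1$.*

*b) Let $(U,V)$ be a partition of $B$, and let $R$ be the region $\min_{i\in U}t_i\ge\max_{j\in V}t_j$. If $f\in P_B$ and $\bar f\in P_U\otimes P_V$ agree on $R$, then*

$$
b^*c_B(f)=(c_U\otimes c_V)(\bar f).
$$

**Proof.** a) Let $e_r$ be the elementary symmetric polynomials in all the $t_i$. On each chamber $u_B=t_{w_n}$, so that

$$
g=e_{n-1}-u_Be_{n-2}+\dots+(-u_B)^{n-1}.
$$

Hence $c_B(g)=\psi^{n-1}$ by (2.2), and we apply (1.2).

b) The region $R$ meets each product of chambers of $\mathbf Q^U$ and $\mathbf Q^V$ in a cone of full dimension, so $\bar f$ is determined by $f$. The functions $f$ for which $\bar f$ exists and satisfies the equality form a subalgebra. It contains the $t_i$, for which both sides vanish. It contains $u_S$ for $S\ne U,B$, because on $R$ this function equals $u_S\otimes1$, $1\otimes u_{S\setminus U}$ or $0$ in the three cases of (1.1). By (2.1) for some $i\in V$ it contains $u_B$, and then by (2.1) for some $i\in U$ it contains $u_U$. So it is all of $P_B$. ∎

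A function with values in a vector space $W$ that is polynomial on each chamber is an element of $P_B\otimes W$. We apply $c_B$ to such functions through the first factor.

## §3. Pencils of flat connections and representations

**3.1. Pencils.** Let $T$ be a finite-dimensional vector superspace over $k$, with a homogeneous basis $(\Delta_a)$ and dual coordinates $(x^a)$. Let $F$ be any vector superspace, and put $E=\operatorname{End}F$. As in [LM], we consider pencils $d+\lambda\mathcal A$, flat for all $\lambda$, on the trivial bundle with fiber $F$ over the formal completion of $T$ at $0$.

Our formulas are multilinear in a family of homogeneous vectors $v_i\in T$, and we write them for even vectors. In general, one multiplies each odd $v_i$ by its own auxiliary odd constant, computes over the Grassmann algebra of these constants, and takes the coefficient of their product. This inserts the usual signs and changes nothing else.

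Let $\partial_i$ be the derivative in the constant direction $v_i$, and put $\partial_I=\prod_{i\in I}\partial_i$. The covariant derivative along $v_i$ is $\partial_i+\lambda A_i$, where $A_i\in E[[x]]$ depends linearly on $v_i$. Flatness for all $\lambda$ means that

$$
\partial_iA_j=\partial_jA_i,\qquad [A_i,A_j]=0\tag{3.1}
$$

for all $v_i,v_j$. By the formal Poincaré lemma, the first condition says that $\mathcal A=d\mathcal B$, that is $A_i=\partial_i\mathcal B$, for a unique even series $\mathcal B\in E[[x]]$ without constant term. The second one is then $d\mathcal B\wedge d\mathcal B=0$.

**3.2. The algebra $H_*T$.** This is the space of coinvariants

$$
H_*T=\bigoplus_{n\ge1}\big(H_*(\overline L_n)\otimes T^{\otimes n}\big)_{\mathbf S_n}.
$$

A class $\gamma\in H_*(\overline L_B)$ and a family $v_B=(v_i)_{i\in B}$ define an element $\gamma\otimes v_B$ of it, independently of the numbering of $B$. The product is

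$$
(\gamma'\otimes v_U)(\gamma''\otimes v_V)=b_*(\gamma'\times\gamma'')\otimes v_{U\sqcup V}.
$$

A *representation* in $F$ is an even algebra homomorphism $K:H_*T\to E$. Its *top correlators* $\langle v_B\rangle=K([\overline L_B]\otimes v_B)$ are symmetric in the $v_i$. By (A),

$$
K([\overline L_\tau]\otimes v_B)=\langle v_{\tau_1}\rangle\cdots\langle v_{\tau_p}\rangle .\tag{3.2}
$$

Let $\mathcal B_K$ be the series without constant term whose derivatives at the origin are the top correlators:

$$
\mathcal B_K=\sum_{n\ge1}\sum_{a_1,\dots,a_n}\frac{x^{a_n}\cdots x^{a_1}}{n!}\,\langle\Delta_{a_1},\dots,\Delta_{a_n}\rangle,
\qquad \partial_B\mathcal B_K(0)=\langle v_B\rangle .
$$

**3.3. Theorem** (Losev–Manin). *The map $K\mapsto d+\lambda\,d\mathcal B_K$ is a bijection from the representations of $H_*T$ in $F$ to the pencils of flat connections on the trivial bundle with fiber $F$ over the formal completion of $T$ at $0$.*

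The proof occupies 3.4–3.6.

**3.4. From a representation to a pencil.** Take $i\ne j$ in $B$. By the Leibniz rule, the value of $\partial_{B\setminus\{i,j\}}[\partial_i\mathcal B_K,\partial_j\mathcal B_K]$ at $0$ is

$$
\sum_{S\ni i}\langle v_S\rangle\langle v_{B\setminus S}\rangle-\sum_{S\ni j}\langle v_S\rangle\langle v_{B\setminus S}\rangle .
$$

Here $S$ runs over proper subsets of $B$; those containing both $i$ and $j$ cancel. By (3.2), this is the value of $K$ on

$$
\Big(\sum_{S\ni i}[D_S]-\sum_{S\ni j}[D_S]\Big)\otimes v_B,
$$

which is zero by (1.2). So the commutator vanishes, and the pencil is flat.

The pencil determines the top correlators, and these determine $K$ by (3.2) and (C). Thus our map is injective.

**3.5. A construction.** Now start with a flat pencil $d+\lambda\,d\mathcal B$ and a family $v_B$. For $t\in\mathbf Q^B$, consider the operators

$$
Q_i=t_i\partial_i+A_i
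$$

on $E[[x]]$, where $A_i$ acts by left multiplication. Choose an ordering with $t_{w_1}\ge\dots\ge t_{w_n}$ and put

$$
\Phi_B(t)=Q_{w_1}\cdots Q_{w_n}\,1 .\tag{3.3}
$$

If $t_i=t_j$, then by (3.1)

$$
[Q_i,Q_j]=t_i(\partial_iA_j-\partial_jA_i)+[A_i,A_j]=0 .
$$

Hence (3.3) does not depend on the choice of $w$. It is polynomial on each chamber, so $\Phi_B\in P_B\otimes E[[x]]$. Define

$$
\alpha_B=c_B(\Phi_B)\big|_{x=0}\in H^*(\overline L_B)\otimes E,\qquad
K(\gamma\otimes v_B)=\int_\gamma\alpha_B .\tag{3.4}
$$

This is multilinear in the $v_i$ and uses no numbering of $B$. It therefore defines an even linear map $K:H_*T\to E$.

**3.6. Proposition.** *The map (3.4) is a representation, and $\mathcal B_K=\mathcal B$.*

**Proof.** Let $(U,V)$ be a partition of $B$. On the region $R$ of Lemma 2.3 b), the function $\Phi_B$ is obtained by applying the $Q_i$, $i\in U$, in time order to $\Phi_V=1\cdot\Phi_V$. Repeated use of the Leibniz rule

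$$
Q_i(fh)=(Q_if)\,h+t_i\,f\,\partial_ih
$$

gives, on $R$,

$$
\Phi_B=\sum_{I\subseteq U}\Big(\prod_{i\in I}t_i\Big)\,\Phi_{U\setminus I}\cdot\partial_I\Phi_V,\qquad \Phi_\emptyset:=1 .
$$

Each $\Phi_{U\setminus I}$ is piecewise polynomial on $\mathbf Q^U$, so by (2.2) the homomorphism $c_U$ kills the terms with $I\ne\emptyset$. Lemma 2.3 b) now yields $b^*\alpha_B=\alpha_U\cdot\alpha_V$. Integrating over $\gamma'\times\gamma''$, we see that $K$ is multiplicative.

Only the part of $\Phi_B$ of degree $n-1$ in $t$ contributes to the integral over $\overline L_B$. Since $Q_{w_n}1=\partial_{w_n}\mathcal B$, this part is

$$
t_{w_1}\cdots t_{w_{n-1}}\,\partial_{w_1}\cdots\partial_{w_n}\mathcal B=g\cdot\partial_B\mathcal B .
$$

By Lemma 2.3 a), the top correlator $\langle v_B\rangle$ equals $\partial_B\mathcal B(0)$. Hence $\mathcal B_K=\mathcal B$. ∎

This proves surjectivity and completes the proof of Theorem 3.3.

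**3.7. Example.** For $n=2$ we have $\Phi=A_1A_2+\max(t_1,t_2)\,\partial_1\partial_2\mathcal B$. On $\overline L_2=\mathbf P^1$, the function $\max(t_1,t_2)$ gives the class of a point. So $K$ sends the homology class of a point to $A_1(0)A_2(0)$, and the fundamental class to $\partial_1\partial_2\mathcal B(0)$.

## §4. Linear relations between the strata

**4.1. The combinatorial model.** In [LM], the algebra $H_*T$ is formed from a model of $H_*(\overline L_B)$, which we denote by $H'_B$. It is spanned by symbols $\mu(\tau)$, one for each partition of $B$. There is one relation for each $\tau$ and each pair $i\neq j$ in a part $\tau_a$:

$$
\sum_{i\in S\subsetneq\tau_a}\mu(\dots,\tau_{a-1},S,\tau_a\setminus S,\tau_{a+1},\dots)
=\sum_{j\in S\subsetneq\tau_a}\mu(\dots,\tau_{a-1},S,\tau_a\setminus S,\tau_{a+1},\dots).\tag{4.1}
$$

The product is concatenation of partitions. Denote the algebra obtained as in 3.2 by $H'T$.

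The classes of the strata satisfy (4.1), by (1.2) applied to the factor $\overline L_{\tau_a}$ of $\overline L_\tau$. So $\mu(\tau)\mapsto[\overline L_\tau]$ defines an algebra homomorphism $\pi:H'T\to H_*T$, which is surjective by (C).

**4.2. Corollary.** *a) Theorem 3.3 holds with $H'T$ in place of $H_*T$.*

*b) The map $H'_B\to H_*(\overline L_B)$ is an isomorphism. In other words, the relations (4.1) span all linear relations over $k$ between the classes of the strata.*

**Proof.** a) The argument of 3.4 uses only the product formula (3.2), the relation between the boundary divisors, and the spanning property. In the model, all three hold by definition. Thus the representations of $H'T$ map injectively to flat pencils. Every pencil comes from the representation $K\circ\pi$, with $K$ given by (3.4).

b) We have just seen that every representation of $H'T$ factors through $\pi$. Left multiplication on the algebra $k\oplus H'T$, obtained by adjoining a unit, is a faithful representation. Hence $\pi$ is bijective. Take $T$ even, with a basis indexed by $B$. The component of $\pi$ of degree one in each basis vector is the map $H'_B\to H_*(\overline L_B)$. ∎

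Part b) is Theorem 2.9 of [LM] in characteristic zero, the setting of their main theorem.
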